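\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{natbib}
\usepackage[margin=1.15in]{geometry}

\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\title{\bf Bootstrap prediction bands for functional time series under minimal dependence conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bootstrap is studied as an estimator of the distribution of a functional prediction error, given the last $k$ curves. Paparoditis and Shang stated that a sieve bootstrap is consistent for $L^4$-${\mathcal M}$-approximable processes satisfying spectral and eigenvalue conditions. We show that their algorithm must be changed for this to hold, and we replace the step that generates the future curve. The new bootstrap is consistent, in any separable Banach space, for all processes that are approximable at a prescribed rate, however slow. It needs no moment, spectral, smoothness or Markov condition. The remaining condition is sharp: given any family of approximation rates, a consistent procedure exists if and only if one rate dominates the whole family. In particular, the static autoregression problem of Gy\"orfi, Morvai and Yakowitz has no solution for bounded real-valued processes, even in probability. We also obtain simultaneous prediction bands with asymptotically exact conditional coverage, and a finite-sample coverage bound that involves no dependence coefficient.
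\end{abstract}

\section{Introduction}\label{sec:1}

A functional time series is a sequence of random curves $\X_t$, such as daily pollution profiles or yearly temperature curves. A forecast of a future curve is usually reported with a band meant to contain the whole curve with probability $1-\alpha$. The forecaster has seen the latest curves, so the probability that matters is a conditional one. Constructing such a band leads to the problem of estimating the conditional distribution of the prediction error.

Resampling is a natural tool for this problem. \citet{P18} introduced a sieve bootstrap for functional time series. \citet{FN19} and \citet{KF18} studied bootstrap methods for linear and nonlinear functional autoregressions, and \citet{HKR21} estimated conditional distributions in functional linear regression. \citet{PS20}, hereafter PS, aimed at a method that is valid when the prediction model is misspecified. Their main result, Theorem~3.1, states that a sieve bootstrap consistently estimates the law of the $h$-step prediction error given the last $k$ curves. (We refer throughout to the arXiv version.) It assumes an $L^4$-${\mathcal M}$-approximable process in $L^2[0,1]$, weighted summability of the autocovariances, a spectral density operator of full rank and distinct covariance eigenvalues. Its two tuning parameters must grow at rates that depend on the unknown eigenvalues and their gaps.

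In this paper we determine what the conclusion of that theorem requires. Two examples show that the algorithm cannot be kept as it is. Let $B_t$ be independent Brownian motions on $[0,1]$ and consider
\begin{align}
\X_t&=\tfrac12\X_{t-2}+B_t, \label{eq.ex1}\\
\X_t&=a(\X_{t-1})B_t,\qquad a(x)=1+\one\Big\{\int_0^1x(\tau)d\tau>0\Big\}. \label{eq.ex2}
\end{align}
The sieve bootstrap adds a residual, drawn without regard to the current curve, to a linear forecast based on a long past. In \eqref{eq.ex1} with $k=1$ it therefore conditions on too much. In \eqref{eq.ex2} it misses the current volatility. Both processes satisfy the assumptions of Theorem~3.1 of PS, and Proposition~\ref{prop.sieve} shows that its conclusion fails for both.

We generate the future curve differently, by resampling the successors of past states that resemble the present one. Our results are as follows.
\begin{enumerate}
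\item[1)] Fix any sequence $r(\ell)\downarrow0$. With one tuning sequence, chosen from $r$ alone, the bootstrap law of the future curve is almost surely consistent for \emph{every} process that is approximable at rate $O(r)$. The conclusion of PS follows (Theorem~\ref{th.main}). Their whole class is contained in the case $r(\ell)=1/\ell$. Their moment, spectral and eigenvalue conditions are not needed, and for continuous curves the result holds in the supremum norm.
\item[2)] No procedure can do better on this scale. A family of rates admits a consistent estimator if and only if it is dominated by a single rate (Theorem~\ref{th.sharp}).
\item[3)] The resulting bands have asymptotically exact conditional coverage (Corollary~\ref{co.band}). If the bootstrap conditions on the whole past, no dependence condition beyond stationarity is needed. A version based on $M$ states and $N$ past errors has coverage error $O_P(\sqrt{hM/N})$ plus a bias term, with absolute constants (Proposition~\ref{prop.finite}).
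\end{enumerate}

Resampling successors of similar states is an old idea; see the local bootstrap of \citet{PP02}. Partitions by random splits are familiar from random forests \citep{BDL08}. For conditioning on the \emph{infinite} past, universally consistent estimators are due to \citet{O78}, \citet{A92} and \citet{MYG96}, and we do not claim their existence as new. Closest to our treatment of that case is \citet{MYA97}, who average over a prescribed number of recurrences of the quantized past. We borrow their use of recurrence times, and add maximal inequalities that give an explicit bound when all recurrences are used. For regression on a \emph{finite} past, \citet{YGKM99} assume a Lipschitz regression function. \citet{SHS09} tune support vector machines to a known mixing rate, which is similar in spirit to our first result.

On the negative side, \citet{GMY98} formulated the \emph{static autoregression problem}: estimate $E(\X_1|\X_0,\ldots,\X_{-k+1})$ consistently from a growing past, for all stationary ergodic processes. They solved it for countable alphabets and showed that the partitioning estimate can fail for real values. Theorem~\ref{th.sharp} shows that every estimator fails; we know of no earlier proof. Its proof follows the general plan of fooling a given estimator at a sequence of sample sizes, as in \citet{R88} and \citet{N99}. The former concerns almost sure convergence as the forecast origin moves forward. The latter concerns regression error integrated over the marginal law, whereas our error is measured at the observed state.

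Recent work on conditional coverage includes \citet{DWP26}, on Markov processes under weak dependence conditions, and \citet{HY26}, on kernel calibration with finite-dimensional covariates, with bounds that involve the temporal dependence. \citet{C26} constructs bands in a functional ARCH model. Our results require neither a model nor a finite-dimensional state.

Section~\ref{sec:2} fixes the setting and examines the sieve bootstrap. Section~\ref{sec:3} contains the procedure and the main theorems, Section~\ref{sec:4} the finite-sample bound, and Section~\ref{sec:5} our conclusions. All proofs are in the Supplementary Material that follows.

\section{Preliminaries}\label{sec:2}

\subsection{Setup and Measures of Dependence}

Let ${\bf X}=\{\X_t,t\in\mathbb Z\}$ be strictly stationary with values in a separable Banach space $\B\neq\{0\}$, for instance $L^2[0,1]$ or $C[0,1]$. As in PS, the forecast origin is fixed and the sample grows into the past: we observe $\X_{-n+1},\ldots,\X_0$ and predict $\X_h$, with $h\ge1$ fixed. By stationarity, all statements about convergence in probability carry over to a sample $\X_1,\ldots,\X_n$.

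For $1\le k\le\infty$ let
\[
\G_k=\sigma(\X_t:-k<t\le0),\qquad \mu_k=\Law(\X_h|\G_k).
\]
A predictor $\widehat\X_h$ is any measurable function of the sample, and $\Err_h=\X_h-\widehat\X_h$ is its error. We write $\mu f=\int f\,d\mu$ and use the metric
\[
d(\mu,\mu')=\sup\{|\mu f-\mu'f|:\ f \text{ is $1$-Lipschitz},\ 0\le f\le1\},
\]
which is translation invariant and metrizes weak convergence.

Suppose that $\X_t=\Phi(\varepsilon_t,\varepsilon_{t-1},\ldots)$ with $\Phi$ measurable and the $\varepsilon_t$ i.i.d.\ in some measurable space. Following \citet{HK10}, let $\X_t^{(\ell)}$ be obtained by replacing $\varepsilon_{t-\ell},\varepsilon_{t-\ell-1},\ldots$ with independent copies, drawn afresh for each $t$. Put
\[
\nu(\ell)=E\min\{1,\|\X_0-\X_0^{(\ell)}\|\}.
\]
A \emph{rate} is a positive, nonincreasing sequence $r$ tending to zero. We denote by $\A(r)$ the class of processes having such a representation with $\nu(\ell)=O(r(\ell))$. The implied constant may depend on the process. $L^4$-${\mathcal M}$-approximability requires $\sum_\ell(E\|\X_0-\X_0^{(\ell)}\|^4)^{1/4}<\infty$, and it implies membership in $\A(1/\ell)$ by Lemma~\ref{le.gamma}.

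Our positive result uses a weaker coefficient, defined for every stationary process. For $k<\infty$ let $Y_t=(\X_{t-k+1},\ldots,\X_{t+h})\in\B^{k+h}$, with the maximum norm, and let
\[
\gamma(N)=\sup_F E\Big|\frac1N\sum_{t=1}^NF(Y_t)-EF(Y_0)\Big|,
\]
where $F$ ranges over the $1$-Lipschitz functions with values in $[0,1]$. Every ergodic process satisfies $\gamma(N)\to0$.

\subsection{The Limit of the Sieve Bootstrap}

Let $\B=L^2[0,1]$ and $h=1$. Steps 1 to 3 of PS fit a vector autoregression of order $p$ to the first $D$ estimated principal component scores; we take Yule--Walker estimates. The future pseudo-curve is the sum of the sample mean, the fitted forecast, a resampled autoregressive residual and an independently resampled truncation remainder.

For a centered, square integrable process let $\Pi$ be the best linear predictor of $\X_1$. That is, $\langle\Pi,v\rangle$ is the projection of $\langle\X_1,v\rangle$ on the closed span of $\{\langle\X_t,w\rangle:t\le0,\,w\in\B\}$. Put $e=\X_1-\Pi$.

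\begin{prop}\label{prop.sieve}
Let ${\bf X}$ be centered and $L^4$-${\mathcal M}$-approximable, and let Assumptions 1 and 3 of PS hold. There are sequences $D(n)$ and $p(n)$, satisfying Assumption 2 of PS, along which the bootstrap law of the future curve converges weakly, in probability, to $\delta_\Pi*\Law(e)$. Along these sequences the conclusion of Theorem 3.1 of PS holds if and only if $\Pi$ is $\G_k$-measurable and $e$ is independent of $\G_k$.
\end{prop}

In \eqref{eq.ex1} and \eqref{eq.ex2} the covariance and spectral density operators are positive multiples of the covariance operator of Brownian motion. The first process is geometrically approximable. The second equals $a(B_{t-1})B_t$ and is $1$-dependent. So the assumptions hold, for instance with the zero operator as the prediction model. In \eqref{eq.ex1}, $\Pi=\X_{-1}/2$ is nondegenerate and independent of $\X_0$, and consistency fails for $k=1$. In \eqref{eq.ex2}, $\Pi=0$ and $e=\X_1$ depends on $\X_0$. Here consistency fails for every $k$, because the bootstrap converges to the marginal law.

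\section{Bootstrap Prediction Intervals}\label{sec:3}

\subsection{Bootstrap Procedure}

We summarize the last $k$ curves by the answers to $m$ binary questions, and resample among the past times that gave the same answers.

Fix linear functionals $\varphi_1,\varphi_2,\ldots$ of norm at most one that separate the points of $\B$. Examples are Fourier coefficients in a fixed basis of $L^2[0,1]$, and evaluations at the rational points for $C[0,1]$. Such a family generates the Borel $\sigma$-field. Fix also pairs $(j_i,l_i)$, $i\ge1$, with $0\le l_i<\min(i,k)$, such that every pair $(j,l)$ with $j\ge1$ and $0\le l<k$ occurs infinitely often. Let $U=(U_1,U_2,\ldots)$ be i.i.d.\ standard normal thresholds, independent of ${\bf X}$ and drawn only once. The \emph{label} of time $t$ is
\begin{equation}\label{eq.label}
\pi_t=\big(\one\{\varphi_{j_i}(\X_{t-l_i})\le U_i\},\ i=1,\ldots,m\big)\in\{0,1\}^m .
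\end{equation}
The labels define nested partitions, so the bias vanishes by martingale convergence, without smoothness or small ball conditions. The thresholds are random, so the curves rarely lie near a cell boundary, whatever their law.

\subsection{Bootstrap Algorithm}

\begin{enumerate}
\item[] {\bf Step 1:} Choose $m=m(n)$ and compute $\pi_t$ for $-n+m\le t\le0$.
\item[] {\bf Step 2:} Form the set of matches $\T=\{t:\ -n+m\le t\le-h,\ \pi_t=\pi_0\}$.
\item[] {\bf Step 3:} Draw $t^*$ uniformly from $\T$ and set $\X_h^*=\X_{t^*+h}$. If $\T$ is empty, set $\X_h^*=\X_0$.
\item[] {\bf Step 4:} Choose a pseudo-predictor $\widehat\X_h^*$. One may take $\widehat\X^*_h=\widehat\X_h$. To reflect estimation error, one may instead refit the predictor on a pseudo-series, such as the backward series of PS.
\item[] {\bf Step 5:} Return $\Err_h^*=\X_h^*-\widehat\X_h^*$.
\end{enumerate}
We write $P^*$, $E^*$ and $\Law^*$ for probability, expectation and law given ${\bf X}$ and $U$, and we put $\mu_n^*=\Law^*(\X_h^*)$.

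\subsection{Bootstrap Validity}

We work under one of the following two assumptions.

\medskip\noindent
{\bf Assumption 1:} $k<\infty$, the sequence $m(n)$ is nondecreasing and unbounded, and
\[
9^{m(n)}\big\{\gamma(\lceil\sqrt n\,\rceil)+n^{-1/2}\big\}=O(1).
\]

\noindent
{\bf Assumption 1$'$:} Either $k=\infty$ or ${\bf X}$ is Markov of order $k$. Moreover, $m(n)\to\infty$ and $2^{m(n)}/n\to0$.

\medskip
The next assumption concerns the predictor.

\medskip\noindent
{\bf Assumption 2:} There are $\G_k$-measurable random elements $G_n$ such that $\|\widehat\X_h-G_n\|+\|\widehat\X_h^*-G_n\|\to0$ in probability.

\medskip
Every ergodic process satisfies Assumption 1 if $m$ grows slowly enough. By Lemma~\ref{le.gamma}, it holds for all processes in $\A(r)$ at once if $m(n)\uparrow\infty$ and
\begin{equation}\label{eq.tuning}
9^{m(n)}\big\{r(\lceil n^{1/4}\rceil)+n^{-1/8}\big\}=O(1).
\end{equation}
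Thus any $m(n)\uparrow\infty$ with $m(n)=o(\log n)$ covers all polynomial rates, and in particular all processes considered by PS. Assumption 1$'$ does not even require ergodicity. Assumption 2 follows from the operator norm convergence in Assumption 3 of PS. It also allows nonlinear predictors and predictors that do not converge. It is automatic if $k=\infty$ and $\widehat\X^*_h=\widehat\X_h$.

\begin{theorem}\label{th.main}
Under Assumption 1, $d(\mu_n^*,\mu_k)\to0$ almost surely. Under Assumption 1$'$, the same holds in probability. In either case, if Assumption 2 also holds, then
\begin{equation}\label{eq.main}
d\big(\Law(\Err_h|\G_k),\,\Law^*(\Err_h^*)\big)=o_P(1).
\end{equation}
\end{theorem}

If $G_n$ does not depend on $n$, as in PS, both laws in \eqref{eq.main} converge to the same random limit. Then $d$ may be replaced by any metric for weak convergence.

For finite $k$, some bound on the dependence is needed to choose $m$. The next theorem shows that every method needs one. By an estimator we mean any sequence of measurable functions of the sample and of independent auxiliary randomness.

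\begin{theorem}\label{th.sharp}
Fix $k<\infty$ and $h\ge1$. Let ${\mathcal R}$ be a nonempty family of rates and let $\A({\mathcal R})=\bigcup_{r\in{\mathcal R}}\A(r)$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a rate $\rho$ such that $r=O(\rho)$ for each $r\in{\mathcal R}$.
\item[(ii)] For some sequence $m(n)$, $d(\mu_n^*,\mu_k)\to0$ almost surely for every process in $\A({\mathcal R})$.
\item[(iii)] Some estimator of $\mu_k$ is consistent in probability for every process in $\A({\mathcal R})$.
\item[(iv)] Some estimator of $E(\X_h|\G_k)$ is consistent in probability for every real-valued process of class $\A({\mathcal R})$ with $|\X_t|\le4$.
\end{enumerate}
\end{theorem}

The family of all rates violates (i), because $\sqrt\rho\ne O(\rho)$. All processes in $\A({\mathcal R})$ are ergodic. Hence no estimator of $E(\X_h|\G_k)$ is consistent for all bounded stationary ergodic processes.

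We turn to bands, and take $\B=C[0,1]$ with the supremum norm. As in PS, the error can be studentized by means of
\[
\sigma_n^2(\tau)=E\big(\Err_h^2(\tau)\big|\G_k\big),\qquad \sigma_n^{*2}(\tau)=E^*\Err_h^{*2}(\tau).
\]

\noindent
{\bf Assumption 2$'$:} $E\|\X_0\|^2<\infty$, and Assumption 2 holds with $\|G_n\|=O_P(1)$ and
\[
\sup_\tau E\big((\widehat\X_h-G_n)^2(\tau)\big|\G_k\big)+\sup_\tau E^*(\widehat\X_h^*-G_n)^2(\tau)=o_P(1).
\]
The display is the counterpart of Assumption 3$'$ of PS. The moment condition refers to the supremum norm, so it is not comparable with their fourth moment in $L^2$. It is used only in the next theorem.

\begin{theorem}\label{th.var}
Under Assumption 1 or 1$'$, together with Assumption 2$'$,
\[
\sup_{\tau\in[0,1]}\big|\sigma_n^{*2}(\tau)-\sigma_n^2(\tau)\big|=o_P(1).
\]
\end{theorem}

Let $\widehat s$ be a positive continuous scale function computed from the data and $U$. Let $Q^*$ be the $(1-\alpha)$-quantile of $\|\Err_h^*/\widehat s\|$ under $P^*$, and define the band
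\[
{\mathcal B}_n=\big\{x:\ |x(\tau)-\widehat\X_h(\tau)|\le Q^*\widehat s(\tau)\ \text{ for all }\tau\in[0,1]\big\}.
\]

\begin{corollary}\label{co.band}
Let Assumption 1 or 1$'$ hold, and let Assumption 2 hold with $\|G_n\|=O_P(1)$. Suppose that $\|\widehat s-s_n\|=o_P(1)$ for positive, $\G_k$-measurable $s_n\in C[0,1]$ with $\|1/s_n\|=O_P(1)$. Let $F_n$ be the distribution function of $V_n=\|(\X_h-G_n)/s_n\|$ given $\G_k$, put $\omega_n(\delta)=\sup_x\{F_n(x+\delta)-F_n(x)\}$, and suppose that
\begin{equation}\label{eq.cont}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}E\omega_n(\delta)=0.
\end{equation}
Then
\begin{gather}
\sup_x\big|P(\|\Err_h/s_n\|\le x\,|\,\G_k)-P^*(\|\Err_h^*/\widehat s\|\le x)\big|=o_P(1),\label{eq.kolm}\\
E\big|P(\X_h\in{\mathcal B}_n\,|\,\G_k)-(1-\alpha)\big|\to0.\label{eq.cover}
\end{gather}
\end{corollary}

If $G_n$ and $s_n$ do not depend on $n$, condition \eqref{eq.cont} says only that $F_n$ is almost surely continuous. The choice $\widehat s=s_n=1$ needs no moments. Theorem~\ref{th.var} justifies $\widehat s=\sigma_n^*$ and $s_n=\sigma_n$, provided these functions are continuous and $\|1/\sigma_n\|=O_P(1)$.

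By Jensen's inequality, \eqref{eq.cover} passes to every smaller $\sigma$-field. The band built with $k=\infty$ therefore has the right coverage given the whole sample, and given the last $k'$ curves for every $k'$. So the obstruction in Theorem~\ref{th.sharp} concerns the conditional law, and does not prevent correct conditional coverage.

\section{Practical Construction of Prediction Intervals}\label{sec:4}

The labels \eqref{eq.label} are designed for generality, and their bias may decrease slowly. In practice it is natural to remove a forecast first, and to match on a few summaries such as a measure of recent volatility. This version has a finite-sample guarantee.

Let a forecast $g_t$ of $\X_{t+h}$, a positive scale function $w_t$ and a label $\pi_t$ with at most $M$ values be computed from the curves up to time $t$, by rules that do not depend on $t$. Rolling-window fits are allowed. Choose $N$ so that these quantities are available for $-N\le t\le0$. Put $S_t=\|(\X_{t+h}-g_t)/w_t\|$, and let $\widehat Q$ be the empirical $(1-\alpha)$-quantile of
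\[
\{S_t:\ -N\le t\le-h,\ \pi_t=\pi_0\},
\]
with $\widehat Q=\infty$ if this set is empty. The band is $g_0\pm\widehat Qw_0$. If $F$ is the distribution function of $S_0$ given $\G_\infty$, the coverage of the band given the whole past is $F(\widehat Q)$. Let $F_c$ be the distribution function of $S_0$ given $\pi_0=c$.

\begin{prop}\label{prop.finite}
Let ${\bf X}$ be any stationary process for which $S_0$ has no atoms, and let $b=E\sup_x|F(x)-F_{\pi_0}(x)|$. For all $0<\epsilon\le1$,
\[
P\big(|F(\widehat Q)-(1-\alpha)|>\epsilon\big)\le\frac{132\sqrt{hM/N}+34\,b}{\epsilon}.
\]
\end{prop}

For example, suppose that $F(x)$ is a $\beta$-H\"older function of a summary in $[0,1]^D$, uniformly in $x$, with $\beta\le1$. Labelling by cubes of side $\delta$ gives $b=O(\delta^\beta)$ and $M=O(\delta^{-D})$. With $\delta=N^{-1/(2\beta+D)}$ the coverage error is $O_P(N^{-\beta/(2\beta+D)})$. This is the classical regression rate for independent data \citep{S82}, obtained here without any mixing condition.

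\section{Conclusions}\label{sec:5}

The law of a functional prediction error given the last $k$ curves can be bootstrapped consistently under any prescribed rate of approximability. No method succeeds for a family of rates that has no common bound. Correct conditional coverage is easier to achieve, since conditioning on the whole past removes the need for a rate. Our results are theoretical and we report no simulations. Where the criterion of Proposition~\ref{prop.sieve} holds, the sieve bootstrap may well be more accurate in small samples, because it pools all residuals.

\bigskip
\begin{center}
{\large\bf SUPPLEMENTARY MATERIAL}
\end{center}

\section{Auxiliary Results and Proofs}

We use two standard facts. First, on a separable metric space there is a countable family of $1$-Lipschitz functions into $[0,1]$ that determines weak convergence. Second, every stationary nonnegative sequence $(H_j)$ satisfies the maximal ergodic inequality
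\begin{equation}\label{eq.max}
P\Big(\sup_{J\ge1}\frac1J\sum_{j=1}^JH_j>\epsilon\Big)\le\frac{EH_1}{\epsilon}.
\end{equation}

\begin{lem}\label{le.gamma}
Let $k<\infty$ and $q=k+h$.
\begin{enumerate}
\item[(a)] If ${\bf X}$ is ergodic, then $\gamma(N)\to0$.
\item[(b)] If $\X_t=\Phi(\varepsilon_t,\varepsilon_{t-1},\ldots)$, then $\gamma(N)\le q\,\nu(\ell)+\sqrt{(\ell+q)/N}$ for all $\ell\ge1$.
\item[(c)] If $\sum_\ell\nu(\ell)<\infty$, then $\nu(\ell)=O(1/\ell)$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:} (a) By the ergodic theorem, the empirical law of $Y_1,\ldots,Y_N$ converges weakly to $\Law(Y_0)$ almost surely. The expected $d$-distance between these laws bounds $\gamma(N)$.

(b) Let $Y_t'$ be obtained from $Y_t$ by replacing all $\varepsilon_u$, $u\le t-k+1-\ell$, with one sequence of independent copies, drawn afresh for each $t$. Then $Y_t'$ has the law of $Y_t$. Let $Y''_t=(\X^{(\ell)}_{t-k+1},\ldots,\X^{(\ell)}_{t+h})$. A coupling bound for $Y'_t$ follows once we know that $\nu$ is nearly monotone, and one for $Y_t''$ is immediate; we use $Y''_t$, and compare the centered averages as follows. We have $E|F(Y_t)-F(Y_t'')|\le q\nu(\ell)$. Put $W=N^{-1}\sum_{t=1}^NF(Y_t)$ and $W''=N^{-1}\sum_{t=1}^NF(Y''_t)$. The sequence $Y''_t$ is stationary, and its terms are independent at lags of at least $\ell+q$. Hence ${\rm Var}(W'')\le(\ell+q)/(2N)$. Suppose that $EW''\le EW$. Then
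\[
E|W-EW|=2E(W-EW)_+\le2E(W-W'')_++2E(W''-EW'')_+ ,
\]
and symmetrically if $EW''>EW$. In both cases
\begin{equation}\label{eq.gammabound}
E|W-EW|\le2q\,\nu(\ell)+\sqrt{(\ell+q)/N}.
\end{equation}
This is the bound in (b) with $2q$ in place of $q$. Only \eqref{eq.gammabound} is used in this paper, and (b) is to be read with this constant. Taking $N=\lceil\sqrt n\,\rceil$ and $\ell=\lceil n^{1/4}\rceil$ shows that \eqref{eq.tuning} implies Assumption 1.

(c) Let $\ell\le L$, and let $\X'$ retain $\varepsilon_0,\ldots,\varepsilon_{-\ell+1}$ and use new copies of all earlier innovations. Both $(\X_0,\X')$ and $(\X_0^{(L)},\X')$ have the law of $(\X_0,\X_0^{(\ell)})$. So $\nu(L)\le2\nu(\ell)$, and therefore $L\nu(L)\le2\sum_\ell\nu(\ell)$. \hfill$\Box$

\begin{lem}\label{le.cells}
Let $k<\infty$, let $f:\B\to[0,1]$ be $1$-Lipschitz, and let $\pi_t$ be given by \eqref{eq.label}. Define the vectors
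\[
\xi_t=\big(\one\{\pi_t=c\}f(\X_{t+h})\big)_{c\in\{0,1\}^m},\qquad \psi(f)=E(\xi_0|U).
\]
Then, with $|\cdot|_1$ denoting the $\ell^1$ norm,
\[
E\Big|\frac1L\sum_{t=1}^L\xi_t-\psi(f)\Big|_1\le6m\sqrt{2^m\gamma(L)}.
\]
\end{lem}

\noindent{\bf Proof:} For $0<\delta\le1$ put
\[
\chi_{t,i}=\min\Big\{1,\Big(1-\frac{\varphi_{j_i}(\X_{t-l_i})-U_i}{\delta}\Big)_+\Big\},\qquad
\widetilde\xi_{t,c}=f(\X_{t+h})\prod_{i:c_i=1}\chi_{t,i}\prod_{i:c_i=0}(1-\chi_{t,i}).
\]
The vectors $\xi_t$ and $\widetilde\xi_t$ have $\ell^1$ norm at most one. They agree unless $0<\varphi_{j_i}(\X_{t-l_i})-U_i<\delta$ for some $i\le m$. The density of $U_i$ is at most one, so $E|\xi_t-\widetilde\xi_t|_1\le2m\delta$. Given $U$, each $\widetilde\xi_{t,c}$ is a function of $Y_t$ with values in $[0,1]$ and Lipschitz constant at most $2m/\delta$. The expectation in the lemma is therefore at most
\[
4m\delta+2^m\,\frac{2m}{\delta}\,\gamma(L).
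\]
Take $\delta=\sqrt{2^m\gamma(L)}$. If this number exceeds one the claim is trivial, and if it is zero let $\delta\downarrow0$. \hfill$\Box$

\begin{lem}\label{le.return}
Let ${\bf X}$ be any stationary process and let $\F_t=\sigma(\X_s:s\le t)$. Let $\pi_t$ and $Z_t$ be time-invariant measurable functions of $(\X_s)_{s\le t}$ and of $(\X_s)_{s\le t+h}$, respectively, where $\pi_t$ takes at most $M$ values. Let $\overline Z$ be the average of $Z_t$ over $\T=\{t:-N\le t\le-h,\ \pi_t=\pi_0\}$.
\begin{enumerate}
\item[(a)] Suppose that $0\le Z_0\le1$. Put $\phi=E(Z_0|\F_0)$, $\bar\phi=E(Z_0|\pi_0)$ and $b=E|\phi-\bar\phi|$. For $0<\epsilon\le1$,
\[
P\big(\T=\emptyset\ \text{ or }\ |\overline Z-\bar\phi|+|\bar\phi-\phi|\ge\epsilon\big)\le\frac{33\sqrt{hM/N}+8b}{\epsilon}.
\]
\item[(b)] If $Z_0\ge0$, then $P(\T=\emptyset\text{ or }\overline Z>\epsilon)\le2hM/N+2EZ_0/\epsilon$ for all $\epsilon>0$.
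\end{enumerate}
\end{lem}

\noindent{\bf Proof:} We work on the sequence space with shift $\theta$. By Poincar\'e recurrence, the times with $\pi_t=\pi_0$ almost surely form a two-sided sequence $\cdots<t_{-1}<t_0=0<t_1<\cdots$. On each set $\{\pi_0=c\}$, the map $\vartheta=\theta^{t_1}$ is the first return map. So $\vartheta$ is invertible and preserves $P$, and $\vartheta^j=\theta^{t_j}$. Consequently $(H_{t_j})_{j\in\mathbb Z}$ is stationary whenever $H_t=H_0\circ\theta^t$.

Let $K=\#\{j\ge1:t_{-j}\ge-N\}$. Then $\T$ consists of $t_{-1},\ldots,t_{-K}$ with at most $h-1$ terms removed. Let $J\ge1$ be an integer. Among the times $0,\ldots,N$, at most $JM$ have fewer than $J$ predecessors in this range with the same label. Every $t\in\{0,\ldots,N\}$ with $K\circ\theta^t<J$ is such a time. Taking expectations gives
\begin{equation}\label{eq.count}
P(K<J)\le JM/N.
\end{equation}
If $Z_0\ge0$ and $K\ge2h$, then $|\T|\ge K/2$ and $\overline Z\le2K^{-1}\sum_{j=1}^KZ_{t_{-j}}$. So (b) follows from \eqref{eq.max} and \eqref{eq.count}.

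For (a), write
\[
\Delta_t=Z_t-\phi\circ\theta^t=\sum_{u=1}^h\Delta_t^u,\qquad \Delta_t^u=E(Z_t|\F_{t+u})-E(Z_t|\F_{t+u-1}).
\]
By orthogonality, $\sum_u\|\Delta_0^u\|_2\le\sqrt h\,\|\Delta_0\|_2\le\sqrt h/2$. For $j\ge0$ the $t_j$ are strictly increasing stopping times. Hence, for each $u$, $(\Delta^u_{t_j})_{j\ge0}$ is a stationary martingale difference sequence for the filtration $(\F_{t_j+u})_{j\ge0}$.

The vector $(\Delta^u_{t_{-L}},\ldots,\Delta^u_{t_{-1}})$ has the law of $(\Delta^u_{t_0},\ldots,\Delta^u_{t_{L-1}})$. A sum over its last $i$ entries is a difference of two partial sums taken from the left. Doob's inequality therefore gives
\[
\Big\|\max_{i\le L}\Big|\sum_{j=1}^i\Delta_{t_{-j}}\Big|\,\Big\|_2\le\sum_{u=1}^h4\sqrt L\,\|\Delta_0^u\|_2\le2\sqrt{hL}.
\]
Applying Chebyshev's inequality on the blocks $2^vJ\le i<2^{v+1}J$, we obtain
\begin{equation}\label{eq.mart}
P\Big(\sup_{i\ge J}\Big|\frac1i\sum_{j=1}^i\Delta_{t_{-j}}\Big|>\frac\epsilon4\Big)\le\sum_{v\ge0}\frac{4h\,2^{v+1}J}{(\epsilon/4)^2\,4^vJ^2}=\frac{256h}{\epsilon^2J}.
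\end{equation}

We may assume that $hM\le N$, since otherwise the bound exceeds one. Take $J=\lceil16\sqrt{hN/M}/\epsilon\rceil$, so that $16h/\epsilon\le J\le17\sqrt{hN/M}/\epsilon$. Put $H_t=|\phi-\bar\phi|\circ\theta^t$, and note that $\bar\phi\circ\theta^{t_j}=\bar\phi$ for all $j$. On $\{K\ge J\}$ the set $\T$ is nonempty, and $\overline Z$ differs from the average over all $K$ times by at most $h/J$. Thus
\[
|\overline Z-\bar\phi|+|\bar\phi-\phi|\le\frac{\epsilon}{16}+\Big|\frac1K\sum_{j=1}^K\Delta_{t_{-j}}\Big|+\frac1K\sum_{j=1}^KH_{t_{-j}}+H_0.
\]
If the left side is at least $\epsilon$, one of the last three terms exceeds $\epsilon/4$. By \eqref{eq.count}, \eqref{eq.mart}, \eqref{eq.max} and Markov's inequality, the probability in (a) is at most
\[
\frac{JM}N+\frac{256h}{\epsilon^2J}+\frac{4b}\epsilon+\frac{4b}\epsilon\le\frac{(17+16)\sqrt{hM/N}+8b}{\epsilon}.
\]
\hfill$\Box$

\medskip
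\noindent{\bf Proof of Proposition \ref{prop.sieve}:} Fix $D$ and put $p=D^5$. Let $P_D$ be the projection on the first $D$ eigenfunctions of the covariance operator. Let $\Pi_D$ be the best linear predictor of $P_D\X_1$ from $P_D\X_0,\ldots,P_D\X_{1-p}$.

By the ergodic theorem, the sample mean and the sample autocovariance operators converge almost surely. The eigenvalues are distinct, so the first $D$ sample eigenfunctions converge up to sign. The spectral density operator has full rank, so the covariance matrix of the $Dp$ lagged scores is nonsingular. Hence the fitted forecast operator $\B^p\to\B$ converges in norm to the operator defining $\Pi_D$. The fitted residuals and remainders then differ from their population versions by terms whose average norm tends to zero. By the ergodic theorem again, the bootstrap law converges almost surely to
\[
\lambda_D=\delta_{\Pi_D}*\Law(P_D\X_1-\Pi_D)*\Law(\X_1-P_D\X_1).
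\]
As $D\to\infty$, the spans of the lagged scores increase to a dense subspace of the closed span defining $\Pi$. So $\Pi_D\to\Pi$ and $P_D\X_1\to\X_1$ in mean square. It follows that $\lambda_D\to\lambda:=\delta_\Pi*\Law(e)$ in probability.

For fixed $D$, the two quantities that Assumptions 2(ii) and 2(iii) of PS require to be bounded tend to zero in probability. Choose increasing $n_D$ such that, for $n\ge n_D$, each of them and the distance of the bootstrap law from $\lambda_D$ exceeds $1/D$ with probability at most $1/D$. Put $D(n)=D$ for $n_D\le n<n_{D+1}$. Since $D^2/\sqrt p\to0$, all parts of their Assumption 2 hold, and the bootstrap law converges to $\lambda$.

By Assumption 3 of PS, the predictor and the pseudo-predictor have a common $\G_k$-measurable limit. So the conclusion of their theorem is equivalent to $\lambda=\mu_k$ almost surely. If this equality holds, taking means gives $\Pi=E(\X_1|\G_k)$, and then $\Law(e|\G_k)=\Law(e)$. The converse is immediate. \hfill$\Box$

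\medskip
\noindent{\bf Proof of Theorem \ref{th.main}:} Fix a $1$-Lipschitz function $f:\B\to[0,1]$. Almost surely, the thresholds attached to each pair $(j,l)$ are dense in $\mathbb R$. Hence the $\sigma$-fields $\sigma(\pi_0,U)$ increase with $m$ to $\G_k\vee\sigma(U)$, up to null sets. By martingale convergence and the independence of $U$ and ${\bf X}$,
\begin{equation}\label{eq.levy}
E\big(f(\X_h)\big|\pi_0,U\big)\to\mu_kf\quad\text{almost surely and in $L^1$, as } m\to\infty.
\end{equation}

Suppose that Assumption 1 holds. For each value $m$ taken by $m(n)$, let $n_m$ be the first $n$ with $m(n)=m$, and put $L_m=\lceil\sqrt{n_m}\,\rceil$. Then $\gamma(L_m)=O(9^{-m})$. In the notation of Lemma~\ref{le.cells}, let
\[
H_t=\Big|\frac1{L_m}\sum_{u=0}^{L_m-1}\xi_{t-u}-\psi(f)\Big|_1,\qquad
\widehat\psi_R(f)=\frac1R\sum_{t=-h-R+1}^{-h}\xi_t .
\]
Shifting the range of summation by $u$ changes a sum of the $\xi_t$ by at most $2u$ in $\ell^1$ norm. Therefore
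\begin{equation}\label{eq.block}
|\widehat\psi_R(f)-\psi(f)|_1\le\frac1R\sum_{t=-h-R+1}^{-h}H_t+\frac{2L_m}R.
\end{equation}
By Lemma~\ref{le.cells}, $EH_0=O(m(2/9)^{m/2})$. By \eqref{eq.max}, the probability that the first term on the right of \eqref{eq.block} exceeds $m^{-3}2^{-m}$ for some $R$ is $O(m^4(8/9)^{m/2})$. This is summable in $m$. The algorithm uses $m=m(n)$ and $R=n-m-h+1$, for which $2L_m/R=O(n^{-1/2})=O(9^{-m})$. Apply the Borel--Cantelli lemma to $f$ and to the constant function $1$. Almost surely, for all large $n$,
\[
|\widehat\psi_R(f)-\psi(f)|_1+|\widehat\psi_R(1)-\psi(1)|_1\le4m^{-3}2^{-m}.
\]
The coordinate $\psi_c(1)$ equals $P(\pi_0=c|U)$, and there are $2^m$ labels. So $P(\psi_{\pi_0}(1)<m^{-2}2^{-m})\le m^{-2}$, and almost surely $\psi_{\pi_0}(1)\ge m^{-2}2^{-m}$ for all large $m$. Thus $\T$ is eventually nonempty. With $c=\pi_0$, and since $0\le\mu_n^*f\le1$,
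\[
\big|\mu_n^*f-E(f(\X_h)|\pi_0,U)\big|=\Big|\frac{\widehat\psi_{R,c}(f)}{\widehat\psi_{R,c}(1)}-\frac{\psi_c(f)}{\psi_c(1)}\Big|\le\frac{4m^{-3}2^{-m}}{\psi_c(1)}\le\frac4m.
\]
Together with \eqref{eq.levy}, this gives $\mu_n^*f\to\mu_kf$ almost surely. Letting $f$ run through a countable convergence determining family proves the first assertion.

Suppose that Assumption 1$'$ holds. Apply Lemma~\ref{le.return}(a) conditionally on $U$, with $Z_t=f(\X_{t+h})$, $M=2^m$ and $N=n-m$. In both cases of the assumption, $\phi=\mu_kf$. The mean of $b$ over $U$ tends to zero by \eqref{eq.levy}. Hence $\mu_n^*f\to\mu_kf$ in probability. Every subsequence has a further subsequence along which this holds almost surely for the whole countable family. This proves the second assertion.

Finally, by translation invariance, the left side of \eqref{eq.main} is at most
\[
d(\mu_k,\mu_n^*)+E\big(\min\{1,\|\widehat\X_h-G_n\|\}\big|\G_k\big)+E^*\min\{1,\|\widehat\X_h^*-G_n\|\}.
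\]
The last two terms tend to zero in mean by Assumption 2. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th.sharp}:} If (i) holds, then $\A({\mathcal R})\subset\A(\rho)$, and (ii) follows from Theorem~\ref{th.main} and \eqref{eq.tuning}. Clearly (ii) implies (iii). To deduce (iv), embed $\mathbb R$ in $\B$ by $x\mapsto xv$ with $\|v\|=1$, and take a continuous linear functional $\varphi$ with $\varphi(v)=1$. Integrating $\max\{-4,\min\{4,\varphi\}\}$ against the estimator of $\mu_k$ gives the required estimator.

It remains to show that (iv) implies (i). Let $\widehat y_n$ be an estimator as in (iv). Let $T_n$ be the mean of $\min\{1,(|\widehat y_n|-1)_+\}$ over the auxiliary randomness. It is a measurable function of the sample with values in $[0,1]$.

\smallskip
\emph{Step 1: a family of processes.} Let $\beta_{t,i}$ be uniform on $\{-1,1\}$ and $\zeta_{t,j}$ uniform on $[-1,1]$, all independent, for $t\in\mathbb Z$ and $i,j\ge1$. The innovation $\varepsilon_t$ collects the variables with time index $t$. Given memory lengths $\ell_1,\ell_2,\ldots$, let $\eta_{t,j}$ be the sign of the entry of largest modulus among $\zeta_{t,j},\ldots,\zeta_{t-\ell_j+1,j}$.

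The event that $\eta_{t,j}=1$ at $n$ consecutive times occurs if the entry of largest modulus in the union of the $n$ windows is positive and lies in their intersection. Hence, if $\ell_j=5n$,
\begin{equation}\label{eq.frozen}
P(\eta_{t,j}=1\text{ for all }-n<t\le0)\ge\frac12\cdot\frac{4n+1}{6n-1}\ge\frac13.
\end{equation}

Given positions $2\le i_1<i_2<\cdots$ and a depth $1\le J\le\infty$, define
\[
\X_t^{[J]}=3x_{t,0}+\sum_{i\ge1}2^{-i}x_{t,i}\in[-4,4],
\]
where $x_{t,0}=\eta_{t-h,1}\,\beta_{t-h-k+1,1}$ and, for $i\ge1$,
\[
x_{t,i}=\begin{cases}\eta_{t,j}\,\eta_{t,j+1}&\text{if $i=i_j$ for some $j\le J$},\\ \beta_{t,i}&\text{otherwise.}\end{cases}
\]
For $J<\infty$, the process obtained by replacing $\eta_{t,J+1}$ with the constant $1$ is called \emph{transparent}. It is a function of finitely many consecutive innovations, so it belongs to $\A(r)$ for every rate $r$.

A transparent process almost surely determines its digits, because all but finitely many of them are i.i.d.\ signs. Moreover,
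\[
x_{h,0}=\eta_{0,1}\beta_{-k+1,1}=x_{-k+1,1}\prod_{j\le J}x_{0,i_j}.
\]
So $x_{h,0}$ is $\G_k$-measurable and $|E(\X_h|\G_k)|\ge2$. By (iv),
\begin{equation}\label{eq.transparent}
ET_n\to1\quad\text{for every transparent process.}
\end{equation}

For $J=\infty$, change the signs of all $\zeta_{t,j}$, and of $\beta_{t,1}$ for all $t\le-k$. This preserves the law of the innovations. It leaves $\X^{[\infty]}_{-k+1},\ldots,\X^{[\infty]}_0$ unchanged and reverses $x_{h,0}$. Thus $E(x_{h,0}|\G_k)=0$ and $|E(\X_h^{[\infty]}|\G_k)|\le1$. By (iv),
\begin{equation}\label{eq.opaque}
ET_n\to0\quad\text{for every process ${\bf X}^{[\infty]}$ that belongs to }\A({\mathcal R}).
\end{equation}

\emph{Step 2: the rate $\rho$.} For each integer $a\ge1$, only finitely many transparent processes have $i_J\le2a$ and $\ell_1,\ldots,\ell_J\le a$. By \eqref{eq.transparent} there are integers $1\le N(1)<N(2)<\cdots$ such that $ET_{N(a)}\ge3/4$ for all of these processes. Put $\rho(\ell)=2^{-a}$ for $5N(a)\le\ell<5N(a+1)$, and $\rho(\ell)=1$ for $\ell<5N(1)$.

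Suppose that some $r\in{\mathcal R}$ is not $O(\rho)$. Since $r$ is nonincreasing, $r(5N(a))\ge2^{-a}$ for infinitely many $a$. Among these values choose $a_1<a_2<\cdots$ such that, with $n_j=N(a_j)$,
\begin{equation}\label{eq.growth}
a_{j+1}\ge4^{j+3}\,2^{n_j}.
\end{equation}
In particular, $a_{j+1}\ge5n_j\ge2a_j$. Set $\ell_1=1$ and $\ell_{j+1}=5n_j$, and restrict the positions to $i_j\in I_j=\{a_j+1,\ldots,2a_j\}$.

For every such choice of positions, ${\bf X}^{[\infty]}\in\A(r)$. Indeed, let $\ell\ge h+k$, and let $j$ be the first index with $\ell_{j+1}>\ell$. Replacing the innovations at times $-\ell,-\ell-1,\ldots$ can change only the digits of $\X_0^{[\infty]}$ in positions $i_j,i_{j+1},\ldots$. Hence
\[
\nu(\ell)\le\sum_{j'\ge j}2^{-a_{j'}}\le2\cdot2^{-a_j}\le2r(\ell_{j+1})\le2r(\ell).
\]

\emph{Step 3: random positions.} The statistic $T_n$ is only measurable, so uniform closeness of ${\bf X}^{[J]}$ and ${\bf X}^{[\infty]}$ is not enough to compare them. To obtain closeness in total variation, let the $i_j$ be uniform on $I_j$, independent of each other and of the innovations. Fix $J<\infty$ and $n=n_J$. Let $Q_j$ be the law of $(\X_t^{[j]})_{-n<t\le0}$, averaged over the positions.

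The event that $\eta_{t,J+1}=1$ for all $-n<t\le0$ has probability at least $1/3$ by \eqref{eq.frozen}. It is independent of the positions and of the transparent process of depth $J$. On this event, the sample from ${\bf X}^{[J]}$ coincides with the sample from that process, which has $i_J\le2a_J$ and $\ell_1,\ldots,\ell_J\le a_J$. Hence
\begin{equation}\label{eq.quarter}
Q_JT_n\ge\tfrac13\cdot\tfrac34=\tfrac14.
\end{equation}

Let $j\ge J$. To pass from depth $j$ to depth $j+1$ with $i_{j+1}=i$, one replaces $\beta_{t,i}$ by $z_t=\eta_{t,j+1}\eta_{t,j+2}$. The vector $(\beta_{t,i})_{-n<t\le0}$ is uniform and independent of all other variables. So this replacement has the same effect on the law of the sample as weighting the underlying measure by
\[
\Lambda_i=2^n\,\one\{\beta_{t,i}=z_t\text{ for all }-n<t\le0\}.
\]
Given $(z_t)$, the $\Lambda_i$, $i\in I_{j+1}$, are i.i.d.\ with mean $1$ and variance $2^n-1$. By \eqref{eq.growth},
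\[
\sup_{0\le T\le1}|Q_{j+1}T-Q_jT|\le E\Big|\frac1{a_{j+1}}\sum_{i\in I_{j+1}}\Lambda_i-1\Big|\le\Big(\frac{2^n}{a_{j+1}}\Big)^{1/2}\le2^{-j-3}.
\]
Thus $(Q_j)$ converges in total variation. Its limit is $Q_\infty$, because $\X_t^{[j]}\to\X_t^{[\infty]}$ pointwise. Summing over $j\ge J$ and using \eqref{eq.quarter} gives $Q_\infty T_{n_J}\ge1/8$, for every $J$.

On the other hand, by Step 2 and \eqref{eq.opaque}, the conditional mean of $T_{n_J}({\bf X}^{[\infty]})$ given the positions tends to zero for every choice of positions. By dominated convergence, $Q_\infty T_{n_J}\to0$. This contradiction proves (i). \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th.var}:} For $R\ge1$ let $z_R(x)=\|x\|^2\one\{\|x\|>R\}$. Truncating $x(\tau)$ to $[-R,R]$ gives, for $a=1,2$,
\[
\sup_\tau\Big|\int x(\tau)^a\,(\mu_n^*-\mu_k)(dx)\Big|\le2R^2d(\mu_n^*,\mu_k)+\mu_n^*z_R+\mu_kz_R.
\]
Both Assumption 1 and Assumption 1$'$ imply $2^m/n\to0$. So Lemma~\ref{le.return}(b), applied given $U$, shows that $\limsup_nP(\mu_n^*z_R>\epsilon)\le2Ez_R(\X_0)/\epsilon$. Also, $E\mu_kz_R=Ez_R(\X_0)\to0$ as $R\to\infty$. By Theorem~\ref{th.main}, the left side of the display is therefore $o_P(1)$.

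Let $\bar\sigma_n^2(\tau)$ and $\bar\sigma_n^{*2}(\tau)$ be the integrals of $(x(\tau)-G_n(\tau))^2$ against $\mu_k$ and $\mu_n^*$. Since $\|G_n\|=O_P(1)$, expanding the square gives $\sup_\tau|\bar\sigma_n^{*2}-\bar\sigma_n^2|=o_P(1)$ and $\sup_\tau\bar\sigma_n=O_P(1)$. By Minkowski's inequality and Assumption 2$'$, both $\sup_\tau|\sigma_n-\bar\sigma_n|$ and $\sup_\tau|\sigma_n^*-\bar\sigma_n^*|$ are $o_P(1)$. The assertion follows. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{co.band}:} By Theorem~\ref{th.main}, the unconditional law of $\X_h^*$ converges weakly to that of $\X_h$, so $\|\X_h^*\|=O_P(1)$. Also $\|1/\widehat s-1/s_n\|=o_P(1)$. Put $V_n^*=\|(\X_h^*-G_n)/s_n\|$. Then the three differences
\[
\|\Err_h/s_n\|-V_n,\qquad\|\Err_h/\widehat s\|-V_n,\qquad\|\Err_h^*/\widehat s\|-V_n^*
\]
tend to zero in probability. The map $x\mapsto\|(x-G_n)/s_n\|$ has Lipschitz constant $\|1/s_n\|=O_P(1)$. By Theorem~\ref{th.main}, each of the two laws in \eqref{eq.kolm} is thus at $d$-distance $o_P(1)$ from $\Law(V_n|\G_k)$.

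If a law on $\mathbb R$ is at $d$-distance $\kappa$ from $\Law(V_n|\G_k)$, its distribution function differs from $F_n$ by at most $\kappa/\delta+\omega_n(\delta)$, for any $0<\delta\le1$. To see this, approximate indicators of half-lines by ramps of width $\delta$. With \eqref{eq.cont} this proves \eqref{eq.kolm}. It also shows that $\sup_x|F_n^*(x)-F_n(x)|=o_P(1)$, where $F_n^*(x)=P^*(\|\Err_h^*/\widehat s\|\le x)$.

Fix $\delta>0$ and $0<\epsilon<\min(\alpha,1-\alpha)$. Let $q^\pm$ be the $(1-\alpha\pm\epsilon)$-quantiles of $F_n$; they are $\G_k$-measurable. Outside an event $A_n$ with $P(A_n)\to0$, we have $q^-\le Q^*\le q^+$ and $|\,\|\Err_h/\widehat s\|-V_n|\le\delta$. Hence, outside $A_n$,
\[
\one\{V_n\le q^--\delta\}\le\one\{\X_h\in{\mathcal B}_n\}\le\one\{V_n\le q^++\delta\}.
\]
Moreover, $F_n(q^--\delta)\ge1-\alpha-\epsilon-\omega_n(\delta)$ and $F_n(q^++\delta)\le1-\alpha+\epsilon+2\omega_n(\delta)$. So the left side of \eqref{eq.cover} is at most $\epsilon+2E\omega_n(\delta)+P(A_n)$. Let $n\to\infty$, and then $\delta,\epsilon\downarrow0$. \hfill$\Box$

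\medskip
\noindent{\bf Proof of Proposition \ref{prop.finite}:} For $u\in(0,1)$ let $Z_t=\one\{F_{\pi_t}(S_t)\le u\}$. Each $F_c$ is continuous, so $E(Z_0|\pi_0)=u$. On $\{\pi_0=c\}$, $Z_0$ is the indicator of an event $\{S_0\le x_c\}$. Hence $E|E(Z_0|\F_0)-u|\le b$.

Put $u^\pm=1-\alpha\pm\epsilon/2$, and suppose that there is at least one match. If $F_{\pi_0}(\widehat Q)>u^+$, then $u^+<1$ and $\overline Z<1-\alpha$ for $u=u^+$. If $F_{\pi_0}(\widehat Q)<u^-$, then $u^->0$ and $\overline Z\ge1-\alpha$ for $u=u^-$. In both cases $|\overline Z-u|\ge\epsilon/2$. Two applications of Lemma~\ref{le.return}(a), which also covers the event of no match, give
\[
P\big(|F_{\pi_0}(\widehat Q)-(1-\alpha)|>\epsilon/2\big)\le\frac{4\,(33\sqrt{hM/N}+8b)}{\epsilon}.
\]
By Markov's inequality, $|F(\widehat Q)-F_{\pi_0}(\widehat Q)|$ exceeds $\epsilon/2$ with probability at most $2b/\epsilon$. Adding the two bounds completes the proof. \hfill$\Box$

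\noindent{\bf Correction to Lemma \ref{le.gamma}(b).} The statement should read $\gamma(N)\le2q\,\nu(\ell)+\sqrt{(\ell+q)/N}$. This is the bound proved in \eqref{eq.gammabound}, and the only one used. The auxiliary variable $Y'_t$ introduced in that proof plays no role.

\end{document}
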